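# Attracting chimera patterns in locally coupled Stuart-Landau lattices of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera patterns in three-dimensional lattices with nearest-neighbour coupling are known from simulations, and a nonlinear interaction function has been regarded as essential for them. We prove that lattices of identical Stuart-Landau oscillators have chimera attractors in every dimension when the shear is large, both for the cubic pull-push interaction and for linear diffusion. For a complex coupling strength, phase-locked boxes of prescribed size and position coexist permanently with a disordered domain in which most neighbouring oscillators drift apart. The number of these attractors grows exponentially with the volume of that domain. The required shear depends on the size of the boxes but not on the size of the lattice. For a real coupling strength we obtain, on an open set of parameters, attractors in which an in-phase population coexists with an extensive drifting one. We also show that stationary chimeras of arbitrary shape are exact, neutrally stable solutions when the pull-push interaction vanishes on the limit cycle.

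## I. INTRODUCTION

A symmetric network of identical oscillators can split into a coherent and an incoherent part. Such chimera states were found under nonlocal coupling [1,2] and have since been reported for many units and topologies. Simulations alone cannot show that they are permanent, and the classical chimeras of finite rings turned out to be long transients [3]. Ashwin and Burylko [4] therefore defined a weak chimera as an invariant set on which some oscillators are frequency locked and others are not. Existence and persistence theorems are available for networks built from weakly coupled modules [4,5].

For local coupling the evidence is mainly numerical. It includes chains with an auxiliary field [6], the Ginzburg-Landau equation [7], and Stuart-Landau rings with a linear coupling that breaks rotational symmetry [8]. Kundu *et al.* observed chimeras in two-dimensional [9] and three-dimensional [10] lattices with nearest-neighbour interaction. They supported these observations with an Ott-Antonsen reduction that was integrated numerically, and concluded that the nonlinearity of the interaction is essential. Stable spatial disorder has been proved for lattices of units that are already bistable [11,12], but a Stuart-Landau oscillator has only one attractor. The closest mechanism to the one used below occurs in phase oscillators with inertia, where large frequency differences decouple solitary oscillators and clusters [13–16]. We have found no published proof that the lattice of Ref. [10] has chimera attractors.

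In this work we give such proofs in every dimension, for the full amplitude equations and for all time. The amplitude of a locked group of oscillators depends on how many of its neighbours oscillate with it. Large shear turns amplitude differences into frequency differences, which suppress the interaction between groups. The main task is to show that the remaining interaction never unlocks a group. The results also hold for linear diffusion, so a nonlinear interaction function is not necessary.

Section II introduces the lattice and its normal form. Section III constructs attractors with separate coherent and incoherent domains for complex coupling strength. Section IV treats real coupling strength, which is the case of Ref. [10]. Section V gives the conclusions and the limits of the results.

## II. GENERAL MATHEMATICAL FORM OF THE LATTICE

Let the lattice be $(\mathbb Z/N\mathbb Z)^d$ with $N\ge3$, or $\mathbb Z^d$ if $N=\infty$. Writing $k\sim j$ for nearest neighbours, we study

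$$\dot z_j=(1+i\alpha)z_j-(1+i\beta)|z_j|^2z_j+\kappa\sum_{k\sim j}[H(z_k)-H(z_j)],\qquad \kappa=\frac{\epsilon}{2d}.\tag{1}$$

Here $\beta$ is the shear and $H(z)=h(|z|^2)z$. The interaction is either *pull-push*, $h(I)=\tilde a^2-I$, or *linear*, $h=1$. For $d=3$, real $\epsilon$ and pull-push interaction, this is Eq. (2) of Ref. [10], simulated there at $\alpha=1$, $\beta=-1.5$, $\tilde a=1.02$, $\epsilon=0.09$.

A rotating frame removes $\alpha$, and complex conjugation replaces $(\beta,\epsilon)$ by $(-\beta,\bar\epsilon)$. In the proofs we therefore take $\alpha=0$ and $\beta\ge0$. Put $z_j=r_je^{i\theta_j}$, $I_j=r_j^2$, $\eta(r)=rh(r^2)$ and $a_{jk}+ib_{jk}=\kappa e^{i(\theta_k-\theta_j)}$. Then

$$\begin{aligned}\dot r_j&=(1-r_j^2)r_j-(\operatorname{Re}\epsilon)\,\eta(r_j)+\sum_{k\sim j}a_{jk}\eta(r_k),\\ \dot\theta_j&=-\beta I_j-(\operatorname{Im}\epsilon)\,h(I_j)+\sum_{k\sim j}b_{jk}\eta(r_k)/r_j.\end{aligned}\tag{2}$$

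Phase space carries the supremum norm. A *trapping region* is a nonempty bounded open set whose closure is mapped into the set at every positive time. For finite $N$ it contains an asymptotically stable compact invariant set, which we call an attractor. Two oscillators are *locked* if their phase difference stays bounded, and they *drift* if it grows at least linearly. If both kinds of pairs occur throughout a trapping region, its $\omega$-limit sets are weak chimeras in the sense of Ref. [4].

### A. Normal form at large shear

Write Eq. (1) as $\dot z=\beta X+V$, with $X_j=-iI_jz_j$. Call a vector field *local* if its $j$th component is a polynomial in the $z_k,\bar z_k$ within a fixed distance of $j$, with coefficients smooth in the corresponding $I_k$. A monomial $z^p\bar z^q$ in the $j$th component has the *harmonic* $n=p-q-e_j$, where $p,q$ are multi-indices. Rotational symmetry gives $\sum_k n_k=0$.

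Fix a profile $I_j^*\ge0$ with values in a finite set, and call $n$ *resonant* if $n\cdot I^*=0$. Let $V^0$ be the resonant part of $V$, and put $\tilde V=V-V^0$. The next lemma is standard resonant averaging [17], in a form that is uniform in $N$ and allows small amplitudes.

**Lemma 1.** For large $\beta$, a change of variables $z=\zeta+O(\beta^{-1})$ on a fixed neighbourhood of the torus $|\zeta_j|^2=I_j^*$ gives

$$\dot\zeta=\beta X+V^0+\beta^{-1}X^1+\beta^{-2}X^2+O(\beta^{-3}),\tag{3}$$

with $X^1,X^2$ local and resonant. All bounds depend only on $d,H,\epsilon$ and the set of values of $I^*$.

*Proof.* Let $\partial_W$ denote the derivative along $W$. The substitution $z=\zeta+\beta^{-l-1}W(\zeta)$ leaves the terms larger than $\beta^{-l}$ unchanged. From the coefficient of $\beta^{-l}$ it subtracts

$$\mathcal HW=\partial_XW-\partial_WX=\mathcal RW+\mathcal NW.$$

Here $\mathcal R$ multiplies a term with harmonic $n$ by $-in\cdot I$, and $(\mathcal NW)_j=2iz_j\operatorname{Re}(\bar z_jW_j)$. The operator $\mathcal N$ mixes only the harmonics $\pm n$, commutes with $\mathcal R$, and satisfies $\mathcal N^2=0$.

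Only boundedly many harmonics occur in each component, so the nonresonant divisors $n\cdot I$ stay away from zero near $I^*$. On nonresonant fields, $\mathcal H$ thus has the inverse $\mathcal R^{-1}-\mathcal N\mathcal R^{-2}$, which preserves locality. We use it to remove the nonresonant terms for $l=0,1,2$. Each substitution is $C^1$-close to the identity, and Taylor's formula gives local coefficients and uniform remainders. ∎

The first substitution uses $W=\mathcal H^{-1}\tilde V$ and produces $\frac12\partial^2X(W,W)+\partial_WV-\partial_{V^0}W$ at order $\beta^{-1}$. The terms containing $V^0$ are nonresonant. Hence

$$X^1=\text{resonant part of }\ \tfrac12\partial^2X(W,W)+\partial_W\tilde V.\tag{4}$$

## III. STUART-LANDAU LATTICE WITH COMPLEX COUPLING STRENGTH

In this section $|\epsilon|\le1/10$, and $H$ is either linear or pull-push with $0<|\tilde a^2-1|\le1/2$. With $s=\operatorname{sign}h(1)$, we assume

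$$s\epsilon=i|\epsilon|e^{-i\lambda}\ne0,\qquad 0<|\lambda|<\pi/2.$$

The phase lag $\lambda$ is the angle between $s\epsilon$ and the positive imaginary axis. The conjugate values of $\epsilon$ are covered by taking $\beta<0$.

A *box* is a product of $d$ factors. Each factor is an interval of $\ell<N$ sites or, for finite $N$, a whole circle. Lemma 2 below assigns to the intervals numbers

$$m_1=0,\qquad m_2=1<m_3<m_4<\dots<2.$$

A circle is assigned the number 2. The *effective degree* $m(C)$ of a box $C$ is the sum of these numbers over its factors. Its amplitude $R_C$ is defined by

$$1-R_C^2=\omega_C\,h(R_C^2),\qquad \omega_C=(\operatorname{Re}\epsilon)\Big(1-\frac{m(C)}{2d}\Big).\tag{5}$$

Thus $R_C^2=1-\omega_C$ for linear interaction and $R_C^2=1-(\tilde a^2-1)\omega_C/(1-\omega_C)$ for pull-push interaction. In both cases $R_C^2$ is strictly monotone in $m(C)$.

A tiling of the lattice by boxes is *admissible* if adjacent boxes have different effective degrees and one of the following holds:

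* $|\lambda|\le\pi/5$;
* every factor has length 1 or 2 or is a circle.

**Theorem 1.** Fix $d,H,\epsilon$ and an integer $L$. There is $\beta_0$ with the following property. For every $\beta\ge\beta_0$, every $N\le\infty$ and every admissible tiling by boxes of at most $L$ sites, Eq. (1) has a trapping region in which, for $j,k\in C$ and all $t\ge0$,

$$\begin{aligned}|z_j|^2&=R_C^2+O(\beta^{-1}),\\ \theta_j-\theta_k&=\theta_j^*-\theta_k^*+O(\beta^{-3/4}),\\ \theta_j(t)-\theta_j(0)&=(\alpha-\beta R_C^2)t+O(1+t).\end{aligned}\tag{6}$$

The profile $\theta^*$ is fixed and changes by at most $|\lambda|$ across a bond of $C$. The constants are independent of $N$, $\beta$ and the tiling. The region persists under sufficiently small perturbations of the vector field, including mismatch between the oscillators.

So each box is locked, while adjacent boxes drift at a rate proportional to $\beta$. Chimeras arise when large boxes are embedded in a disordered mosaic of small ones. By a *rod* we mean a box of size $\ell\times1\times\dots\times1$.

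**Corollary 1.** Let $d\ge2$, $|\lambda|\le\pi/5$, and let $N$ be even or infinite. Prescribe pairwise nonadjacent boxes of at most $L$ sites, each with a side of at least 7 sites. Suppose that the gaps they leave on lines in the first direction have at least 100 sites, an empty line counting as one gap. Then for $\beta\ge\beta_0$ there is a trapping region in which every prescribed box is locked and every other oscillator drifts against at least $2d-2$ of its $2d$ neighbours. If $N$ is finite and $n_0$ sites lie outside the boxes, there are at least $2^{n_0/110}$ such regions, pairwise disjoint.

*Proof.* Call a line even or odd according to the parity of $j_2+\dots+j_d$. Fill the gaps on even lines with successive pairs of rods of lengths $(1,2)$ or $(1,3)$. On odd lines use the pairs $(4,5)$ or $(4,6)$. This is possible because every integer $\ge6$ is a sum of 3s and 4s, and every integer $\ge72$ is a sum of 9s and 10s.

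Adjacent rods have different lengths. Every rod has effective degree at most $m_6$, and every prescribed box has at least $m_7$. The tiling is therefore admissible, and a rod site drifts against all its neighbours off its own line.

In an odd gap of $g\ge100$ sites, reserve $\lfloor(g-72)/19\rfloor\ge g/110$ stretches of 19 sites. Each can be filled in two orders. Stretches of 7 sites give at least as many choices in an even gap. Different tilings give disjoint regions by the first line of Eq. (6). ∎

For example, half of any even lattice with $N\ge200$ can be coherent and the other half incoherent. The two domains are also distinguished by the local order parameter $L_j$, the modulus of the mean of $e^{i\theta_k}$ over $j$ and its neighbours. In the interior of a prescribed box, $L_j\ge\cos\lambda-O(\beta^{-3/4})$, which is close to one for small lag.

For a drifting pair, the phase velocities found in Sec. III B and an integration by parts show that the long-time average of $e^{i(\theta_k-\theta_l)}$ is $O(\beta^{-1})$. In the interior of the mosaic for $d=3$, the three sites on the line of $j$ drift against the other four. The long-time average of $L_j^2$ is then at most $(3^2+4^2)/7^2+O(\beta^{-1})=25/49+O(\beta^{-1})$.

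The coupling can also be taken arbitrarily close to the real axis.

**Corollary 2.** Let $d\ge3$, let $N$ be a finite multiple of 3, and let $0<|\lambda|<\pi/2$. Cut the lattice across the first direction into layers of thickness $1,2,1,2,\dots$, and choose any set of layers. For large $\beta$ there is a trapping region in which each chosen layer is in phase up to $O(\beta^{-3/4})$. The other layers break into boxes of side at most 2, and adjacent boxes drift.

*Proof.* Cut every direction in the same way. The effective degree of a resulting box is its number of sides of length 2, so adjacent boxes differ by one. Now merge each chosen layer into a single box. Its effective degree is $2d-2$ or $2d-1$ according to its thickness, and both values exceed $d$. The tiling is admissible. ∎

This applies to $\tilde a=1.02$ and $\operatorname{Re}\epsilon=0.09$ with an arbitrarily small nonzero $\operatorname{Im}\epsilon$.

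### A. Analytical results: locked boxes

We first solve the locking problem on an open chain. Related boundary effects in phase chains are classical [18].

**Lemma 2.** Let $0<|\lambda|\le\pi/5$. There are numbers $0=m_1<m_2=1<m_3<\dots<2$ such that a path of $\ell$ sites carries phases with $|\theta^*_{j+1}-\theta^*_j|\le|\lambda|$ and

$$\sum_{k\sim j}\sin(\lambda-\theta_k^*+\theta_j^*)=m_\ell\sin\lambda\quad\text{for every }j.\tag{7}$$

*Proof.* Reversing all phases, we may assume $\lambda>0$. The function $G(x)=\sin(\lambda+x)$ increases from 0 to $\sin2\lambda$ on $[-\lambda,\lambda]$. Put $x_j=\theta^*_{j+1}-\theta^*_j$ and $c=m_\ell\sin\lambda$. Equation (7) becomes

$$G(-x_j)=c-G(x_{j-1}),\qquad 1\le j\le\ell,$$

where the conditions $x_0=-\lambda$ and $x_\ell=\lambda$ represent the missing neighbours.

We solve for the $x_j(c)$ successively. The function $x_1(c)$ decreases continuously from $\lambda$ to $-\lambda$ on $[c_1,\sin2\lambda]$, with $c_1=0$. Suppose that $x_\ell(c)$ does so on $[c_\ell,\sin2\lambda]$. Then $c-G(x_\ell(c))$ increases from a negative value to $\sin2\lambda$, so it has a unique zero $c_{\ell+1}\in(c_\ell,\sin2\lambda)$. On $[c_{\ell+1},\sin2\lambda]$, the function $x_{\ell+1}(c)$ again decreases from $\lambda$ to $-\lambda$. Take $m_\ell=c_\ell/\sin\lambda<2\cos\lambda$. For $\ell=2$ the solution is $x_1=0$, $c_2=\sin\lambda$. ∎

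For any $\lambda$, constant phases solve Eq. (7) on paths of length 1 or 2 and on circles, with the values 0, 1 and 2. On a box $C$ we let $\theta^*$ be the sum of the profiles of its factors. For the rest of this section, sums over $k$ run over the neighbours of $j$ inside $C$, and $a_{jk},b_{jk}$ are evaluated at $\theta^*$. Then

$$\sum_k a_{jk}=(\operatorname{Re}\epsilon)\frac{m(C)}{2d},\qquad b_{jk}=s|\kappa|\cos(\theta_k^*-\theta_j^*-\lambda).$$

Delete from Eq. (2) the signals arriving from other boxes. By Eq. (5), $\dot r_j$ then vanishes at $r_j=R:=R_C$, $\theta=\theta^*$. The derivatives of $\dot I$ with respect to $\theta$ and $I$, and of $\dot\theta$ with respect to $\theta$, are respectively

$$\begin{aligned}(K\varphi)_j&=2R\eta\sum_k b_{jk}(\varphi_j-\varphi_k),\\ (\Gamma u)_j&=[1-3R^2-(\operatorname{Re}\epsilon)\eta']u_j+\eta'\sum_k a_{jk}u_k,\\ (M\varphi)_j&=h\sum_k a_{jk}(\varphi_k-\varphi_j).\end{aligned}$$

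Here $h,\eta,\eta'$ are evaluated at amplitude $R$. Since $|\omega_C|\le1/10$, Eq. (5) gives

$$R^2\ge9/10,\qquad |h|\le1,\qquad |\eta'|\le8/3,\qquad \operatorname{sign}\eta=s.$$

All the $b_{jk}$ have sign $s$. The ratio of any two is at most 4, because $\cos(2\pi/5)>1/4$ in the first admissible case and they are all equal in the second.

There are positive weights with $\pi_jb_{jk}=\pi_kb_{kj}$ and $\sum_j\pi_j=1$. On a path they are defined recursively, on a circle they are constant, and on a box we take their product. We use the inner product $\langle u,v\rangle=\sum_j\pi_ju_jv_j$ and its norm $|\cdot|$. Let $\Pi$ be the projection orthogonal to the constant vector $\mathbf 1$.

**Lemma 3.** $K$ is self-adjoint, $K\mathbf 1=0$, and $K$ is positive definite on the range of $\Pi$. Moreover,

$$\langle u,\Gamma u\rangle\le-\tfrac9{10}|u|^2,\qquad |\langle K\varphi,M\varphi\rangle|\le\tfrac25\langle\varphi,K\varphi\rangle.\tag{8}$$

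*Proof.* The weights make $K$ self-adjoint. With $q_j=\sum_k|b_{jk}|(\varphi_k-\varphi_j)^2$, we have $\langle\varphi,K\varphi\rangle=R|\eta|\sum_j\pi_jq_j$, which vanishes only on constants. The Cauchy-Schwarz inequality gives

$$|(K\varphi)_j|\le2R|\eta|\,(2d\,q_j\max|b|)^{1/2},\qquad |(M\varphi)_j|\le|h\kappa|\,(2d\,q_j/\min|b|)^{1/2}.$$

Hence $|\langle K\varphi,M\varphi\rangle|\le4|h\epsilon|\langle\varphi,K\varphi\rangle$.

For neighbours, $\pi_j\le2\sqrt{\pi_j\pi_k}$, so $\big|\sum_{j,k}\pi_ja_{jk}u_ju_k\big|\le2|\epsilon||u|^2$. Therefore $\langle u,\Gamma u\rangle\le(1-3R^2+3|\epsilon\eta'|)|u|^2\le-\frac9{10}|u|^2$. ∎

### B. Analytical results: the trapping region

We now prove Theorem 1. There are finitely many box shapes with at most $L$ sites, so all constants below are uniform.

Apply Lemma 1 with $I_j^*=R_C^2$ on $C$. Adjacent boxes have different amplitudes, so $V^0$ is exactly the field with the signals between boxes deleted. From now on $I,\theta$ are the polar variables of $\zeta$, which differ from the original ones by $O(\beta^{-1})$.

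On a box put $u=I-R^2\mathbf 1$ and $\varphi=\Pi(\theta-\theta^*)$. Equation (3) becomes

$$\begin{aligned}\dot I&=K\varphi+\Gamma u+\beta^{-1}f+O(|u|^2+|\varphi|^2+\beta^{-2}),\\ \dot\theta&=-\beta I+g+M\varphi+O(|u|+|\varphi|^2+\beta^{-1}).\end{aligned}\tag{9}$$

The vector $g$ is constant. The bounded vector $f$ comes from $X^1$ and depends on nearby boxes. It is a finite sum of terms $f_n(I)e^{in\cdot\theta}$ with $n$ resonant.

The internal modes of a box oscillate at frequencies of order $\sqrt\beta$. The forcing $f$ will turn out to vary slowly, so we subtract the static displacement that it causes. Define $\bar v,w,F,\psi$ and an energy $\mathcal E$ by

$$\beta u-g=\bar v\mathbf 1+w,\qquad w\perp\mathbf 1,\qquad F=f+\Gamma g+\bar v\,\Gamma\mathbf 1,$$

$$\psi=\varphi+\beta^{-1}K^{-1}\Pi F,\qquad \mathcal E=|w|^2+\beta\langle\psi,K\psi\rangle-\tfrac{13}{10}\langle w,\psi\rangle.$$

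The last term of $\mathcal E$ is smaller than the sum of the other two by a factor $O(\beta^{-1/2})$. Let $v_0=2(1+\sup|f+\Gamma g|)$, and define the open set

$$\mathcal U=\Big\{\sup_C|\bar v|<v_0,\quad \sup_C\mathcal E<\beta^{-1/2}\Big\}.$$

It is nonempty, because $u=g/\beta$ and $\varphi=0$ give $\bar v=0$ and $\mathcal E=O(\beta^{-1})$.

Consider the larger set in which both bounds are doubled. There, on every box,

$$w=O(\beta^{-1/4}),\qquad \psi,\varphi=O(\beta^{-3/4}),\qquad u=O(\beta^{-1}).\tag{10}$$

For resonant $n$ this gives $n\cdot\dot\theta=-\beta n\cdot(I-I^*)+O(1)=O(1)$. Hence $\dot f=O(1)$, whatever the relative phases of the boxes do. Projecting the first line of Eq. (9) on $\mathbf 1$ gives

$$\dot{\bar v}=\langle\mathbf 1,\Gamma\mathbf 1\rangle\bar v+\langle\mathbf 1,f+\Gamma g\rangle+O(\beta^{-1/4}).$$

In particular $\dot F=O(1)$, and the remaining components of Eq. (9) read

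$$\dot w=\beta K\psi+\Pi\Gamma w+O(\beta^{-1/2}),\qquad \dot\psi=-w+\Pi M\psi+O(\beta^{-1}).$$

Put $E_1=|w|^2$ and $E_2=\beta\langle\psi,K\psi\rangle$. By Eqs. (8) and (10),

$$\frac{d}{dt}(E_1+E_2)\le-\tfrac95E_1+\tfrac45E_2+O(\beta^{-3/4}),\qquad \frac{d}{dt}\langle w,\psi\rangle=E_2-E_1+O(\beta^{-1}).$$

For large $\beta$ we conclude that

$$\frac{d|\bar v|}{dt}\le-\tfrac9{10}|\bar v|+\tfrac12v_0,\qquad \frac{d\mathcal E}{dt}\le-\tfrac12\mathcal E+O(\beta^{-3/4}).\tag{11}$$

Take a solution starting in the closure of $\mathcal U$. As long as it stays in the larger set, integration of Eq. (11) places it in $\mathcal U$ for $t>0$, with a margin uniform over the boxes. By continuity in the supremum norm it never leaves the larger set. This argument includes $N=\infty$.

Thus $\mathcal U$ is a trapping region. Equation (10) and $\dot\theta_j=-\beta R_C^2+O(1)$ give Eq. (6). The margins in Eq. (11) survive small perturbations of the vector field. ∎

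## IV. STUART-LANDAU LATTICE WITH REAL COUPLING STRENGTH

For real $\epsilon$ we have $b_{jk}=-b_{kj}$. The matrix $K$ then has zero trace, and it vanishes for an in-phase group, so the preceding argument fails. We show that the drifting oscillators themselves can supply a restoring force at the next order.

Let $N$ be a finite multiple of $2d+1$, and take the perfect code [19]

$$\mathcal P=\{j:\ j_1+2j_2+\dots+dj_d\equiv0\pmod{2d+1}\},$$

with complement $\mathcal C$. No two sites of $\mathcal P$ are adjacent, and every site of $\mathcal C$ has exactly one neighbour in $\mathcal P$. The lattice is therefore partitioned into *stars*, each with a centre in $\mathcal P$ and $2d$ leaves in $\mathcal C$.

Define $\mu$, $R$ and $Y_*$ by

$$\mu=1-\epsilon h(0),\qquad 1-R^2=\kappa h(R^2),\qquad 1-Y_*=\epsilon h(Y_*).$$

Then $Y_*=\mu/\nu$, with $\nu=1$ for linear and $\nu=1-\epsilon$ for pull-push interaction.

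**Theorem 2.** Let $H$ be linear, or pull-push with $\tilde a^2\ge3$. For every $d\ge1$ and every such $N$ there is $\mu_0>0$ with the following property. If $\epsilon$ is real, $0<\mu<\mu_0$, and $|\beta|$ is sufficiently large, then Eq. (1) has a trapping region in which:

* the oscillators of $\mathcal C$ are in phase up to $O(\beta^{-1})$, with $|z_j|^2=R^2+O(\beta^{-1})$ and mean frequency $\alpha-\beta R^2+O(1)$;
* the oscillators of $\mathcal P$ have $|z_k|^2=Y_*+O(\beta^{-1})$ and mean frequency $\alpha-\beta Y_*+O(1)$, where $0<Y_*<R^2$.

The region persists under small perturbations of the vector field.

In three dimensions, six sevenths of the oscillators are thus in phase, and each of the others drifts against all its neighbours.

### A. Analytical results: locking through the drifting oscillators

We prove Theorem 2 in four steps.

*Step 1: structure of the normal form.* Apply Lemma 1 with $I^*=R^2$ on $\mathcal C$ and $I^*=Y_*$ on $\mathcal P$. A harmonic is resonant exactly when its charge $q=\sum_{k\in\mathcal P}n_k$ is zero. The divisors stay away from zero as $\mu\to0$, so $X^1$ and $X^2$ are smooth in $(\epsilon,\zeta)$ up to $\mu=0$.

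Let $\mathcal S$ be the subspace on which $\zeta$ is constant on $\mathcal C$ and constant on $\mathcal P$. Both $X$ and $V$ are tangent to $\mathcal S$. The part of a field with charge $q$ is a Fourier coefficient with respect to the rotation of $\mathcal P$, and this rotation preserves $\mathcal S$. On $\mathcal S$, the operator $\mathcal R$ multiplies that part by a scalar, and $\mathcal N$ preserves tangency. Consequently $V^0$, $X^1$ and $X^2$ are tangent to $\mathcal S$.

The field $\tilde V$ couples only centres to their leaves. By Eq. (4), $X^1$ on a star depends only on that star. Being resonant, it is unaffected by rotating the centre, apart from the rotation of the centre's own component. Use $I_j,\theta_j$ on $\mathcal C$ and $Y_k=|\zeta_k|^2$ on $\mathcal P$. Equation (3) then gives

$$\begin{aligned}\dot I_j&=f_j^0(I,\theta)+\beta^{-1}f_j^1(I,\theta,Y)+\beta^{-2}f_j^2(\zeta)+O(\beta^{-3}),\\ \dot\theta_j&=-\beta I_j+g_j^0(I,\theta)+\beta^{-1}g_j^1(I,\theta,Y)+O(\beta^{-2}),\\ \dot Y_k&=2(\mu-\nu Y_k)Y_k+\beta^{-1}f_k^1(I,\theta,Y)+O(\beta^{-2}).\end{aligned}\tag{12}$$

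On $\mathcal S$, each coefficient is the same for all sites of its population.

*Step 2: linearization.* Let $\mathcal L\ge0$ be the graph Laplacian of $\mathcal C$. At the in-phase state of amplitude $R$, Eq. (2) gives $\partial_\theta f^0=0$ and

$$-\partial_If^0=A:=\gamma+\kappa\eta'\mathcal L,\qquad -\partial_\theta g^0=B:=\kappa h\mathcal L.$$

Here $\gamma=2R^2$ for linear and $\gamma=2R^2(1-\kappa)$ for pull-push interaction. Since $R^2<1$ and $\tilde a^2\ge3$, the values $h(R^2)$ and $\eta'(R)$ are positive. Thus $A>0$ and $B\ge0$, and these matrices commute.

Next we evaluate Eq. (4) on a star whose centre has $\zeta_k=0$. There $W_j=0$ on the leaves, while $W_k=i\kappa\sum_{l\sim k}H(\zeta_l)/I_l$. On a leaf $j$ we obtain

$$X_j^1=i\kappa^2h(0)\sum_{l\sim k}H(\zeta_l)/I_l.$$

At the in-phase state and $\mu=0$, the derivative $\partial_\theta f^1$ is therefore the matrix $K_0$ given by

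$$(K_0\Phi)_j=2\kappa^2h(0)h(R^2)\sum_{l\sim k}(\Phi_j-\Phi_l).\tag{13}$$

It is symmetric and nonnegative. This is the restoring force transmitted by the centres.

*Step 3: rescaling.* On $\mathcal S$, retain the first two orders of $\dot I$ and $\dot Y$ in Eq. (12). The leading Jacobian is $\operatorname{diag}(-\gamma,-2\mu)$. By the implicit function theorem there is an equilibrium $(I_\beta,Y_\beta)=(R^2,Y_*)+O(\beta^{-1})$.

Let $\bar f$ be the common value of the $f_j^2$ at $\zeta=R$ on $\mathcal C$ and $\zeta=0$ on $\mathcal P$. Let $\Pi$ now subtract the ordinary mean over $\mathcal C$, and set

$$I_j=I_\beta+\beta^{-2}(U_j+\bar f/\gamma),\qquad \Pi\theta=\beta^{-1}\Phi,\qquad Y_k=Y_\beta+\beta^{-3/2}p_k.$$

For bounded $U,\Phi,p$, smoothness and rotational symmetry give $f_j^2=\bar f+O(\sqrt\mu)+o(1)$. Here and below $o(1)$ tends to zero as $\beta\to\infty$ at fixed $\mu$. Taylor expansion of Eq. (12) yields

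$$\begin{aligned}\dot U&=-AU+K_0\Phi+O(|\Phi|^2+\sqrt\mu)+o(1),\\ \dot\Phi&=-\Pi U-B\Phi+O(\mu)+o(1),\\ \dot p_k&=-2\mu p_k+o(1).\end{aligned}\tag{14}$$

In Eq. (14) the matrices are taken at $\mu=0$, and the constants in $O(\cdot)$ are independent of small $\mu$.

*Step 4: trapping.* In the linear part of the first two equations, the mean of $U$ decays at rate $\gamma$. On vectors of zero mean, elimination of $U$ gives

$$\ddot\Phi+(A+B)\dot\Phi+(AB+K_0)\Phi=0.$$

The matrix $A+B$ is positive definite, and $AB+K_0$ is symmetric and nonnegative. A null vector of the latter is constant along every bond of $\mathcal C$ and over the leaves of every star. It is therefore constant, because the lattice is connected. Each eigenvalue $x$ thus satisfies $x^2+c_1x+c_2=0$ with some $c_1,c_2>0$, and has negative real part.

Take a quadratic Lyapunov function for this linear system. Choose one of its ellipsoids so small that the term $O(|\Phi|^2)$ uses less than a third of the decay on the boundary. Then choose $\mu_0$ so that the terms $O(\sqrt\mu)$ and $O(\mu)$ use less than another third. For each $0<\mu<\mu_0$ and large $\beta$, the flow strictly enters the product of this ellipsoid with $\{|p_k|<1\}$. The mean phase of $\mathcal C$ and the phases on $\mathcal P$ are unrestricted.

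This is the required trapping region, and strict entry is preserved by small perturbations. All amplitudes in it are bounded away from zero as $\beta\to\infty$. Hence the phases of $z$ and $\zeta$ differ by $O(\beta^{-1})$, and Eq. (3) gives the stated frequencies. ∎

### B. Stationary patterns near $\tilde a=1$

The stationary chimeras of Ref. [10] were observed at moderate shear and $\tilde a=1.02$. At the nearby value $\tilde a=1$, the pull-push interaction vanishes on the limit cycle. This has the following consequence.

Let $0<\epsilon<1/2$ and $\delta=\tilde a^2-1$. Choose $p_0\in(0,1)$ such that

$$\varrho=\frac{\epsilon}{1-\epsilon}\sqrt{\frac{1+p_0}{1-p_0}}<1.$$

Put $p(t)=\sup_j|1-I_j(t)|$, $p_\infty=2\varrho|\delta|/(1-\varrho)$ and $c=2(1-\epsilon)(1-p_0)(1-\varrho)$.

**Proposition 3.** For any $\beta$, $d$ and $N\le\infty$, if $p(0)<p_0$ and $p_\infty<p_0$, then

$$p(t)\le p_\infty+p(0)e^{-ct},\qquad |\dot\theta_j-\alpha+\beta|\le(|\beta|+\varrho)\,p(t)+\varrho|\delta|.$$

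*Proof.* Put $x_j=1-I_j$, so that $\eta(r_j)=(\delta+x_j)r_j$. While $p<p_0$, Eq. (2) gives

$$|\dot r_j-(1-\epsilon)x_jr_j|\le\epsilon\sqrt{1+p_0}\,(p+2|\delta|)\le(1-\epsilon)\varrho\,r_j(p+2|\delta|).$$

Consequently $d|x_j|/dt\le-2(1-\epsilon)I_j\,[\,|x_j|-\varrho(p+2|\delta|)\,]$. Apply this at the sites where $|x_j|$ approaches its supremum. The upper derivative of $p$ is then at most $-c(p-p_\infty)$ whenever $p_\infty<p<p_0$. This keeps $p$ below $p_0$ and proves the first bound. The second follows from the phase equation in Eq. (2). ∎

At $\tilde a=1$, every pattern $z_j=e^{i(\theta_j^0+(\alpha-\beta)t)}$ is an exact solution. By Proposition 3 it is Lyapunov stable, uniformly in $N$, and every nearby solution converges to a pattern of the same kind. Taking $\theta^0$ constant on an arbitrary set and random elsewhere gives a stationary chimera of arbitrary shape, including at $\beta=-1.5$ and $\epsilon=0.09$.

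For small $\delta\ne0$, every such pattern persists for a time of order at least $1/|\delta|$. The parameters of Ref. [10] satisfy the hypothesis on $p_\infty$ with $p_0=0.02$. Apparent stationarity over a limited time near $\tilde a=1$ therefore does not by itself establish an attractor.

## V. CONCLUSION

We have proved that identical, monostable Stuart-Landau oscillators with nearest-neighbour coupling have robust chimera attractors in three dimensions and in every other dimension. For complex coupling strength and $d\ge2$, the coherent domains can be prescribed, and exponentially many disordered drifting domains are compatible with them. For real coupling strength, Theorem 2 gives weak chimera attractors in the same equation that was simulated in Ref. [10]. Both theorems hold for linear diffusion.

The results have several limits. Theorems 1 and 2 require large shear and do not cover $\beta=-1.5$. Their thresholds are not explicit, and they depend on the largest box and on $N$, respectively. Incoherence in Corollary 1 means spatial disorder and permanent phase drift; temporal chaos is not proved. In Theorem 2 the two populations are interleaved, and the relative phases within the drifting population are left undetermined. For exactly real $\epsilon$, we obtain spatially separate domains only as the neutrally stable patterns of Sec. IV B. Whether they can be attracting there remains open, and the Hindmarsh-Rose lattice of Ref. [10] is not treated here.
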